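\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Si{Sierpi\'nski}
\def\fR{\mathfrak R}
\def\fF{\mathfrak F}
\def\sE{\mathcal E}
\def\sF{\mathcal F}
\def\lam{\lambda}
\def\G{\Gamma}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Spectral resolution on Sierpinski fractafolds]
{A short proof of the spectral resolution on infinite Sierpinski fractafolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \Si\ fractafold is made by gluing copies of the \Si\ gasket along a graph.
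Strichartz and Teplyaev expressed the spectral resolution of its Laplacian through
that of the graph Laplacian, by passing to the limit in the spectral resolutions of
finer and finer graphs. We give a self-contained proof that needs no such limit.
Eliminating the interiors of the cells gives an exact formula for the resolvent, and
the spectral measure is read off from the simple pole of one scalar function. The
residue is the infinite product that normalizes the eigenfunctions. We also describe
all eigenspaces and decide which exceptional points lie in the spectrum. This corrects
one inclusion in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenfunctions of the Laplacian on the \Si\ gasket can be computed from those of
finite graphs by the spectral decimation method of Fukushima and Shima \cite{FS}.
Strichartz \cite{St03} carried the method over to compact fractafolds, which are spaces
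glued from copies of the gasket, and Teplyaev \cite{T98} to infinite blowups of the
gasket. On a general infinite fractafold the spectrum may be continuous, and a list of
eigenfunctions is no longer enough. The main theorem of Strichartz and Teplyaev
\cite[Theorem~2.3]{ST} covers this case. It says that, outside a discrete set
$\Sigma_\infty$, the spectral measure $E$ of the fractafold comes from the spectral
measure $E_0$ of the underlying graph Laplacian $L_0$ by the formula
\begin{equation}\label{e-intro}
dE(\lam)=M(\lam)\,\Psi_\lam\,dE_0(\fR(\lam))\,\Psi_\lam^* .
\end{equation}
Here $\fR$ is an entire function, $\Psi_\lam$ extends functions from the graph to the
fractafold, and $M$ is an infinite product.

The proof in \cite{ST} applies the eigenprojection formulas of \cite{B+} on each
approximating graph, matches their normalization with the norm computation of
\cite{OSS}, and takes a limit of the resulting spectral integrals. A second route goes
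through self-adjoint extensions. Following \cite{BGP,P12}, Pankrashkin
\cite[Section~2]{P13} proved a formula of the shape \eqref{e-intro} for extensions whose
Weyl function has the form $(m(z)-T)/n(z)$; see \cite{LP} for its use on metric graphs.
His proof evaluates Stone's formula by uniform estimates near the real axis, and then
compares the answer with operator Riemann--Stieltjes sums by further estimates.

In this paper we prove the theorem without a limit of spectral measures and without
estimates near the real axis. There are three steps.
\begin{itemize}
\item[(1)] Eliminating the interiors of the cells turns $-\Delta-z$ into
$c(z)(L_0-\fR(z))$, with $c$ an explicit scalar function. It is enough to check this
for $z<0$, where positivity gives the only bound needed.
\item[(2)] Hence the resolvent of $-\Delta$ is
$c(z)^{-1}\Psi_z(L_0-\fR(z))^{-1}\Psi_{\bar z}^*$ plus a term that is holomorphic
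outside a discrete set.
\item[(3)] Near the diagonal $z=\lam$,
\[
\frac{1}{c(z)\,(\fR(\lam)-\fR(z))}=\frac{M(\lam)}{\lam-z}+\text{holomorphic},
\qquad M=\frac1{c\,\fR'} .
\]
So the two sides of \eqref{e-intro} have the same Cauchy transform up to a holomorphic
function, and therefore they are equal.
\end{itemize}

The simplification lies in step (3) and in the short proof of step (1). The other
ingredients are known, and we prove them again in the form required. The decimation
step is that of \cite{FS}, written as a Schur complement as in \cite{T98,MT}. Step (2)
is Krein's resolvent formula; see \cite{Post} for quadratic forms in general, and
\cite{IPRRS} for the resolvent and for normal derivatives of eigenfunctions on the
gasket. The expression of the weight as $1/(c\,\fR')$ has counterparts in
\cite{B+,P13}, and spectral measures of decorated graphs were obtained from Green
functions in \cite{SA}. Our description of the exceptional eigenspaces extends the one
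in \cite{St03,T98}. From analysis on fractals we quote only the basic properties of the
energy form on one gasket and the existence of $\fR$.

One assertion of \cite[Theorem~2.3]{ST} is false as printed: the lower bound for the
spectrum can fail on the set $5\fR^{-1}\{2\}$. We prove that bound everywhere else, and
determine exactly when it holds on this set. Remark~\ref{rem-compare} compares the two
statements. (Numbering refers to the arXiv version of \cite{ST}.)

Section~\ref{sec-setup} contains the definitions and the theorem.
Section~\ref{sec-res} carries out the three steps. Section~\ref{sec-eig} treats the
eigenfunctions and the exceptional set, and Section~\ref{sec-ex} gives two examples.

\section{Set-up and statement of the theorem}\label{sec-setup}

\subsection{\Si\ fractafolds and their graphs}
Take finitely or countably many copies of the gasket, called \emph{cells}, and glue
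their corners in pairs, never pairing two corners of one cell. The result is a
\emph{fractafold} $\fF$. Its \emph{cell graph} $\G$ has a vertex for each cell and an
edge for each glued pair, so it is 3-regular. Multiple edges are allowed. Subdividing
$n$ times gives the $n$-cells. Let $V_n$ be the set of their corners, and $\G_n$ the
4-regular graph on $V_n$ with one triangle for each $n$-cell. Put
\[
L_na(v)=-\Delta_{\G_n}a(v)=\sum_{u\sim v}\big(a(v)-a(u)\big),
\]
and define $L_\G$ in the same way. We write $\<\cdot,\cdot\>_n$ for the inner product
of $\ell^2(V_n)$. Inner products are linear in the first argument.

For $a\in\ell^2(V_0)$ let $Sa(C)$ be the sum of $a$ over the corners of the cell $C$.
Then $S^*b(v)=b(C)+b(C')$, where $C$ and $C'$ are the cells meeting at $v$, and as in
\cite{Shirai,ST}
\begin{equation}\label{e-S}
L_0=6-S^*S,\qquad L_\G=6-SS^* .
\end{equation}
Thus $\sigma(L_0)$ and $\sigma(L_\G)$ lie in $[0,6]$ and agree except possibly at $6$.

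\subsection{Laplacian on a fractafold}
Let $\mu$ be the Hausdorff measure on $\fF$, normalized so that each cell has mass
$\frac32$. This is one unit for each point of $V_0$. For continuous $h,w$, with $h$ of
compact support, Riemann sums give
\begin{equation}\label{e-mu}
\<h,w\>=\int h\bar w\,d\mu=\lim_{n\to\infty}3^{-n}\<h,w\>_n .
\end{equation}
The energy is the following limit, in which the sum runs over the edges of $\G_n$:
\begin{equation}\label{e-energy}
\sE(h,w)=\lim_{n\to\infty}\Big(\frac53\Big)^n\sum_{x\sim y}
\big(h(x)-h(y)\big)\overline{\big(w(x)-w(y)\big)}
=\lim_{n\to\infty}\Big(\frac53\Big)^n\<L_nh,w\>_n .
\end{equation}

We use these standard facts about a single gasket \cite{Ki,St06}. For $w=h$ the sequence
defining the energy is nondecreasing. If it is bounded, then $h$ extends from
$\bigcup V_n$ to a continuous function, and $|h(x)-h(y)|^2\le \mathrm{const}\cdot\sE(h,h)$.
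Such functions form a Hilbert space with norm $(\sE(h,h)+\|h\|^2)^{1/2}$, compactly
embedded in $L^2$. Those vanishing at the three corners are dense in $L^2$.

Summing over cells, the continuous functions of finite energy in $L^2(\fF,\mu)$ form a
Hilbert space $\sF$, dense in $L^2$, and restriction $\sF\to\ell^2(V_n)$ is bounded. So
$\sE$ is a closed form, and it defines a nonnegative self-adjoint operator $H=-\Delta$.
With
\[
q_z(h,w)=\sE(h,w)-z\<h,w\>,
\]
the equation $(H-z)h=f$ means that $h\in\sF$ and $q_z(h,w)=\<f,w\>$ for all $w\in\sF$.

The subspace $\sF_0$ of functions vanishing on $V_0$ defines in the same way an
operator $H_D$, the direct sum of the Dirichlet Laplacians of the cells. Its spectrum
$\Sigma_D$ is the set of Dirichlet eigenvalues of the gasket. They are positive and
have no finite accumulation point.

\subsection{Spectral decimation}
Let $R(t)=t(5-t)$. Its Poincar\'e function $\fR(z)=\lim_{n}R^{\circ n}(5^{-n}z)$ is
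entire, is real on $\RR$, and satisfies $\fR(5z)=R(\fR(z))$ and $\fR(z)=z+O(z^2)$; see
\cite{DGV}. For $z\in\CC$ we write
\[
z_n=\fR(5^{-n}z),\qquad\text{so that}\qquad z_{n-1}=R(z_n),\quad 5^nz_n\to z .
\]
Differentiating the functional equation gives $\fR'(z)=\prod_{n\ge1}(1-\frac25z_n)$.
Since $R^{-1}[0,6]=[0,2]\cup[3,5]$, it follows that
\begin{equation}\label{e-regular}
\text{if }\fR(z)\in[0,6],\text{ then }z\in[0,\infty)\text{ and }\fR'(z)\ne0 .
\end{equation}
The exceptional sets are $\Sigma_2=\{\lam:\lam_1=2\}=5\fR^{-1}\{2\}$ and
\[
\Sigma_\infty=\Sigma_2\cup\{\lam:\lam_n\in\{3,5\}\text{ for some }n\ge1\},\qquad
\Sigma_\infty'=\{\lam:\lam_n\in\{3,5\}\text{ for some }n\ge2\}.
\]
They lie in $(0,\infty)$ by \eqref{e-regular}. They have no finite accumulation point,
because $z_n\to0$ locally uniformly. Define
\begin{equation}\label{e-c}
\phi(t)=\frac{6-t}{(2-t)(5-t)},\qquad
c(z)=\prod_{n\ge1}\frac53\phi(z_n)
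=\frac1{1-\frac12z_1}\prod_{n\ge1}\frac{1-\frac13z_{n+1}}{1-\frac15z_n}.
\end{equation}
The second product comes from the identity
$1-\frac16z_n=(1-\frac12z_{n+1})(1-\frac13z_{n+1})$. It shows that $c$ is holomorphic
and nonzero outside $\Sigma_\infty$. On $\fR^{-1}[0,6]\setminus\Sigma_\infty$ we put
\begin{equation}\label{e-M}
M(\lam)=\frac1{c(\lam)\fR'(\lam)}
=\prod_{n\ge1}\frac{(1-\frac15\lam_n)(1-\frac12\lam_n)}
{(1-\frac16\lam_n)(1-\frac25\lam_n)} .
\end{equation}

For $t\notin\{2,5\}$, the \emph{$t$-extension} of a function $a$ from $V_{n-1}$ to $V_n$
is defined as follows. In an $(n-1)$-cell with corners $v,v',v''$, its value at the
midpoint opposite $v$ is
\begin{equation}\label{e-ext}
\frac{2a(v)+(4-t)\big(a(v')+a(v'')\big)}{(2-t)(5-t)} .
\end{equation}

\subsection{Eigenfunction extension map}
For $v\in V_0$ and $z\notin\Sigma_D$ there is exactly one $\psi_{v,z}\in\sF$ that equals
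$\delta_v$ on $V_0$ and satisfies $q_z(\psi_{v,z},w)=0$ for all $w\in\sF_0$. Indeed
$\psi_{v,0}$ is the function harmonic in each cell, and
\[
\psi_{v,z}=\psi_{v,0}+z(H_D-z)^{-1}\psi_{v,0}.
\]
It is supported in the two cells at $v$, and $\overline{\psi_{v,z}}=\psi_{v,\bar z}$. Put
\[
\Psi_za=\sum_{v\in V_0}a(v)\psi_{v,z},\qquad\text{so that}\qquad
\Psi_{\bar z}^*f(v)=\int f\,\psi_{v,z}\,d\mu ,
\]
the adjoint being taken in $L^2$. On every cell, $\Psi_za$ is a combination of the same
three linearly independent functions. Hence $\Psi_z:\ell^2(V_0)\to\sF$ is bounded and
holomorphic in $z$, and it is bounded below as a map into $L^2$. In particular
$\Psi_{\bar z}^*$ is onto. Subtracting an extension of the values on $V_0$ shows that
$\sF=\sF_0\dotplus\Psi_z\ell^2(V_0)$.

\begin{remark}
The definition of $H$ involves no choice at infinity. Truncating both summands in
$\sF_0\dotplus\Psi_0\ell^2(V_0)$ shows that compactly supported functions are dense in
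$\sF$. Suppose $h,f\in L^2$, where $h$ is continuous, has finite energy on each cell,
and satisfies $\sE(h,w)=\<f,w\>$ for all compactly supported $w\in\sF$. Cell by cell,
$h=H_D^{-1}f+\Psi_0a$ with $a=h|_{V_0}$. The lower bound for $\Psi_0$ gives
$a\in\ell^2$, so $h\in\sF$ and $Hh=f$. Thus $-H$ is the locally defined Laplacian on its
maximal domain.
\end{remark}

\subsection{Spectral resolution}
Let $E$ and $E_0$ be the spectral measures of $H$ and $L_0$. Choose a finite positive
measure $m_0$ and a kernel $P_0$ with
\[
d\nu_{uv}(t):=d\<E_0(t)\delta_u,\delta_v\>=P_0(t,u,v)\,dm_0(t),\qquad u,v\in V_0 .
\]
By \eqref{e-regular}, $\fR$ is injective near each point of $\fR^{-1}[0,6]$. So a
measure $\nu$ on $[0,6]$ has a pull-back $d\nu(\fR(\lam))$, which gives mass
$\nu(\fR(B))$ to each bounded Borel set $B$ on which $\fR$ is injective. Let $m$ be the
pull-back of $m_0$.

Riemann--Stieltjes integrals of a continuous function against
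$\Psi_\lam\,dE_0(\fR(\lam))\,\Psi_\lam^*$, over compact intervals missing $\Sigma_D$,
converge in operator norm. To see this, expand $\Psi_\lam$ locally in a power series,
which leaves only integrals of scalar functions against a spectral measure. If
$f,g\in L^2$ have compact support, the matrix element is the finite sum
\begin{equation}\label{e-matrix}
\big\<\Psi_\lam\,dE_0(\fR(\lam))\,\Psi_\lam^*f,\,g\big\>
=\sum_{u,v}\Psi_\lam^*f(u)\,\overline{\Psi_\lam^*g(v)}\;d\nu_{uv}(\fR(\lam)).
\end{equation}

\begin{theorem}\label{thm-main}
The Laplacian $\Delta=-H$ is self-adjoint, $\Sigma_D\subset\Sigma_\infty$, and the
following hold.

\textup{(a)} The spectrum satisfies
\begin{equation}\label{e-spec}
\big(\fR^{-1}(\sigma(L_0))\setminus\Sigma_2\big)\cup\Sigma_\infty'
\ \subset\ \sigma(-\Delta)\ \subset\ \fR^{-1}(\sigma(L_0))\cup\Sigma_\infty .
\end{equation}
A point of $\Sigma_2$ belongs to $\sigma(-\Delta)$ if and only if $6\in\sigma(L_\G)$.

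\textup{(b)} Formula \eqref{e-intro} holds on $\RR\setminus\Sigma_\infty$. With
$\Lambda=\fR^{-1}(\sigma(L_0))\setminus\Sigma_\infty$,
\begin{equation}\label{e-op}
-\Delta=\int_\Lambda\lam\,M(\lam)\,\Psi_\lam\,dE_0(\fR(\lam))\,\Psi_\lam^*
+\sum_{\lam\in\Sigma_\infty}\lam\,E\{\lam\}.
\end{equation}
In terms of kernels,
\begin{equation}\label{e-ker}
-\Delta f(x)=\int_\Lambda\lam\Big(\int_\fF P(\lam,x,y)f(y)\,d\mu(y)\Big)dm(\lam)
+\sum_{\lam\in\Sigma_\infty}\lam\,E\{\lam\}f(x),
\end{equation}
where
\[
P(\lam,x,y)=M(\lam)\sum_{u,v\in V_0}\psi_{v,\lam}(x)\,\psi_{u,\lam}(y)\,
P_0(\fR(\lam),u,v).
\]

\textup{(c)} For $\lam\in\RR$ let $k$ be the largest $n\ge1$ with $\lam_n\in\{2,5,6\}$,
and let $k=0$ if there is none. Restriction to $V_k$ is a bijection from $\ker(H-\lam)$
onto $\ker(L_k-\lam_k)\subset\ell^2(V_k)$. Its inverse is spectral decimation: apply
\eqref{e-ext} with $t=\lam_{k+1},\lam_{k+2},\dots$ and extend by continuity. Thus every
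eigenfunction descends either from an eigenfunction on $\G_0$, or from one of the
localized $2$-, $5$- or $6$-eigenfunctions on some $\G_k$ listed in
Lemma~\ref{lem-exc}.
\end{theorem}

In \eqref{e-op} and \eqref{e-ker}, integrals over $\Lambda$ are limits of integrals over
compact subsets. These limits and the sums converge in $L^2$ for every
$f\in\dom\Delta$. The inner integral in \eqref{e-ker} is an ordinary one when $f$ has
compact support. For other $f$, the double integral over each compact set of $\lam$ is
defined by $L^2$ continuity, as for the Fourier transform.

\begin{remark}\label{rem-compare}
This is \cite[Theorem~2.3]{ST}, with the following adjustments.
\begin{itemize}
\item The lower bound in \eqref{e-spec} is printed there without removing $\Sigma_2$.
Both examples in Section~\ref{sec-ex} violate that form of it.
\item Cells have mass $1$ there, and a factor $\frac32$ appears in the definition of
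$\Delta$. The operator is the same as ours, but with that measure $M$ must be replaced
by $\frac32M$ in (b).
\item The maps $\Psi_\lam$ and $\Psi_\lam^*$ are interchanged in the printed form of
\eqref{e-op}.
\item We take ``localized'' to mean square summable. It cannot mean finitely supported,
by Example~\ref{ex-tree}.
\end{itemize}
\end{remark}

\section{The resolvent and the spectral resolution}\label{sec-res}

Self-adjointness was established above. In this section we prove part (b) with
$\Sigma=\Sigma_\infty\cup\Sigma_D$ in place of $\Sigma_\infty$. The two sets turn out to
be equal (Corollary~\ref{cor-D}). We need three lemmas.

\begin{lemma}\label{lem-step}
Let $t\notin\{2,5\}$ and $a\in\ell^2(V_{n-1})$. The $t$-extension $h$ is the only
extension of $a$ with $(L_n-t)h=0$ on $V_n\setminus V_{n-1}$, and
\[
(L_n-t)h=\phi(t)\big(L_{n-1}-R(t)\big)a\qquad\text{on }V_{n-1}.
\]
\end{lemma}

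\begin{proof}
Let $h$ be any extension and $C$ an $(n-1)$-cell. Write $y_{C,v}$ for the value of $h$
at the midpoint of $C$ opposite the corner $v$. Let $X_C$ and $Y_C$ be the sums of $h$
over the corners and over the midpoints of $C$. For any $t$, the equations
$(L_n-t)h=0$ at the midpoints, and their sum, are
\begin{equation}\label{e-mid}
(5-t)\,y_{C,v}=X_C+Y_C-a(v),\qquad (2-t)\,Y_C=2X_C .
\end{equation}
At $v\in V_{n-1}$ we have
\begin{equation}\label{e-corner}
(L_n-t)h(v)=\sum_{C\ni v}\Big(\big(2-\tfrac t2\big)a(v)-Y_C+y_{C,v}\Big).
\end{equation}
For $t\notin\{2,5\}$ the unique solution of \eqref{e-mid} is \eqref{e-ext}. Substituting
it, the summand in \eqref{e-corner} becomes
$\phi(t)\big((3-\frac12R(t))a(v)-X_C\big)$. Finally,
$L_{n-1}a(v)=\sum_{C\ni v}(3a(v)-X_C)$.
\end{proof}

\begin{lemma}\label{lem-green}
For $z\notin\Sigma$, $a\in\ell^2(V_0)$ and $w\in\sF$,
\begin{equation}\label{e-green}
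q_z(\Psi_za,w)=c(z)\,\big\<(L_0-\fR(z))a,\,w\big\>_0 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $a$ and holomorphic on the connected set
$\CC\setminus\Sigma$. So we may assume that $a$ has finite support and $z<0$. Then
$z_n<0$ for large $n$, and hence for all $n$, since $R$ preserves the negative axis.

Extend $a$ successively with $t=z_1,z_2,\dots$. We obtain a function $h$ on
$\bigcup V_n$, supported in finitely many cells. By Lemma~\ref{lem-step} and induction,
$(L_n-z_n)h$ vanishes on $V_n\setminus V_0$ and equals
$\phi(z_1)\cdots\phi(z_n)(L_0-\fR(z))a$ on $V_0$. So for any function $w$,
\[
\Big(\frac53\Big)^n\<L_nh,w\>_n-5^nz_n\cdot3^{-n}\<h,w\>_n
=\Big(\prod_{j=1}^n\frac53\phi(z_j)\Big)\big\<(L_0-\fR(z))a,\,w\big\>_0 .
\]
Take $w=h$. The right side is bounded and $z_n<0$, so $h$ has finite energy and extends
to an element of $\sF$. Now take $w\in\sF$ and let $n\to\infty$. By \eqref{e-mu} and
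\eqref{e-energy} we get \eqref{e-green} with $h$ in place of $\Psi_za$. The case
$w\in\sF_0$ shows that $h=\Psi_za$.
\end{proof}

\begin{lemma}\label{lem-res}
Let $z\notin\Sigma$. Then $\ker(H-z)=\Psi_z\ker(L_0-\fR(z))$. Moreover
$z\notin\sigma(H)$ if and only if $\fR(z)\notin\sigma(L_0)$, and in that case
\begin{equation}\label{e-res}
(H-z)^{-1}=(H_D-z)^{-1}+c(z)^{-1}\,\Psi_z\big(L_0-\fR(z)\big)^{-1}\Psi_{\bar z}^* .
\end{equation}
\end{lemma}

\begin{proof}
Write $h\in\sF$ as $h_0+\Psi_za$ with $h_0\in\sF_0$. We test the equation
$q_z(h,w)=\<f,w\>$ first with $w\in\sF_0$, and then with $w=\Psi_{\bar z}b$. In the
second case $q_z(h_0,w)=\overline{q_{\bar z}(w,h_0)}=0$. By \eqref{e-green}, the
equation $(H-z)h=f$ is therefore equivalent to
\[
h_0=(H_D-z)^{-1}f,\qquad c(z)\big(L_0-\fR(z)\big)a=\Psi_{\bar z}^*f .
\]
All the assertions follow, since $c(z)\ne0$ and $\Psi_{\bar z}^*$ is onto.
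\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(b)}]
Compactly supported functions are dense in $L^2$. So it suffices to prove
\eqref{e-intro} between compactly supported $f$ and $g$, near each real
$\lam^*\notin\Sigma$. If $\fR(\lam^*)\notin\sigma(L_0)$, both sides vanish near $\lam^*$
by Lemma~\ref{lem-res}. Otherwise, by \eqref{e-regular}, there is a disc $D$ centered at
$\lam^*$ that misses $\Sigma$ and on which $\fR$ is injective. Let $J$ be a compact
interval in $D$ centered at $\lam^*$. The functions
\[
F_{uv}(z)=c(z)^{-1}\int f\,\psi_{u,z}\,d\mu\int\bar g\,\psi_{v,z}\,d\mu
\]
are holomorphic in $D$, and only finitely many of them are nonzero. Write $\equiv$
between two functions on $D\setminus\RR$ whose difference extends holomorphically to a
neighborhood of $\lam^*$. Then
\begin{align*}
\int_\RR\frac{d\<E(\lam)f,g\>}{\lam-z}
&\equiv\sum_{u,v}\int_{[0,6]}\frac{F_{uv}(z)}{t-\fR(z)}\,d\nu_{uv}(t)\\
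&\equiv\sum_{u,v}\int_J\frac{F_{uv}(z)}{\fR(\lam)-\fR(z)}\,d\nu_{uv}(\fR(\lam))
\equiv\sum_{u,v}\int_J\frac{F_{uv}(\lam)}{\fR'(\lam)}\,
\frac{d\nu_{uv}(\fR(\lam))}{\lam-z}.
\end{align*}
The first step is \eqref{e-res}. The second discards the values $t\notin\fR(J)$, which
stay away from $\fR(\lam^*)$. For the third, note that
$G(\lam,z)=F_{uv}(z)(\lam-z)/(\fR(\lam)-\fR(z))$ is holomorphic on $D\times D$, because
$\fR$ is injective on $D$. Hence so is the difference of the two integrands, which is
$(G(\lam,z)-G(\lam,\lam))/(\lam-z)$.

By Stieltjes inversion, a finite complex measure on $\RR$ vanishes on any open interval
across which its Cauchy transform extends holomorphically. So near $\lam^*$
\[
d\<E(\lam)f,g\>=\sum_{u,v}\frac{F_{uv}(\lam)}{\fR'(\lam)}\,d\nu_{uv}(\fR(\lam)).
\]
By \eqref{e-M} and \eqref{e-matrix}, this is \eqref{e-intro}.

The set $\Sigma$ is countable, so \eqref{e-op} is now the spectral theorem
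$H=\int\lam\,dE(\lam)$. To get \eqref{e-ker}, insert
$d\nu_{uv}=P_0(\cdot,u,v)\,dm_0$ in the finite sum \eqref{e-matrix} and use Fubini's
theorem on compact sets of $\lam$.
\end{proof}

\section{Eigenfunctions and the exceptional set}\label{sec-eig}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(c)}]
Take $n\ge k$ so large that $5^{-n}\lam\notin\Sigma$, and regard $\fF$ as a fractafold
whose cells are the $n$-cells. This multiplies $\sE$ by $(3/5)^n$ and $\mu$ by $3^n$, so
it replaces $H$ by $5^{-n}H$ and $L_0$ by $L_n$. By Lemma~\ref{lem-res}, restriction
maps $\ker(H-\lam)$ bijectively onto $\ker(L_n-\lam_n)$. For $j>k$ the number
$\phi(\lam_j)$ is finite and nonzero. So by Lemma~\ref{lem-step}, restriction maps
$\ker(L_j-\lam_j)$ bijectively onto $\ker(L_{j-1}-\lam_{j-1})$, and its inverse is the
$\lam_j$-extension.
\end{proof}

We now solve the three exceptional equations. The notation is that of
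\eqref{e-mid}, and $C,C'$ are the two $(n-1)$-cells that meet at $v\in V_{n-1}$.

\begin{lemma}\label{lem-exc}
Let $n\ge1$, $h\in\ell^2(V_n)$ and $a=h|_{V_{n-1}}$.
\begin{itemize}
\item[(i)] $L_nh=6h$ if and only if $h$ is the $6$-extension of $a$. Here $a$ is
arbitrary.
\item[(ii)] $L_nh=5h$ if and only if $a=0$ and $y$ is a flow without sources, that is,
$y_{C,v}=-y_{C',v}$ and $Y_C=0$ everywhere. Nonzero solutions always exist.
\item[(iii)] $L_nh=2h$ if and only if $a=0$, $y_{C,v}=\frac13Y_C$ and $Y_C=-Y_{C'}$
everywhere. Nonzero solutions exist if and only if $n=1$ and $6$ is an eigenvalue of
$L_\G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Lemma~\ref{lem-step}, since $\phi(6)=0$.

In (ii) and (iii) the stated conditions are sufficient by \eqref{e-mid} and
\eqref{e-corner}. We prove that they are necessary.

(ii) By \eqref{e-mid}, $a(v)=X_C+Y_C$ at all three corners of $C$. So on each connected
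component $a$ is a constant $\kappa$, and $Y_C=-2\kappa$. On an infinite component
$\kappa=0$, since $a\in\ell^2$. On a component with $N<\infty$ cells, $h$ is orthogonal
to the constants, so $\frac32N\kappa-2N\kappa=0$ and again $\kappa=0$. Now
\eqref{e-corner} gives $y_{C,v}+y_{C',v}=0$.

For existence, send a unit flow around a cycle in the graph of $(n-1)$-cells. If there
is no cycle, each component is a 3-regular tree. Then send a unit flow along one edge
and halve it at every branching on both sides. It is square summable because
$\sum_j2^j4^{-j}<\infty$.

(iii) Form $S$ from the $(n-1)$-cells. By \eqref{e-mid}, $Sa=X=0$ and
$3y_{C,v}=Y_C-a(v)$. Then \eqref{e-corner} gives $2a=S^*Y$, so
$2\|a\|^2=\<Y,Sa\>=0$. Thus $a=0$ and $S^*Y=0$, which are the stated conditions. If
$n\ge2$, every $(n-1)$-cell is one of three mutually adjacent ones, which forces $Y=0$.
If $n=1$, then $S^*Y=0$ is equivalent to $L_\G Y=6Y$ by \eqref{e-S}.
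\end{proof}

\begin{corollary}\label{cor-D}
$\Sigma_D\subset\Sigma_\infty$.
\end{corollary}

\begin{proof}
Let $h$ be a Dirichlet eigenfunction of the gasket with eigenvalue $\lam$. Glue two
gaskets at corresponding corners, as in \cite{St03}. Then $(h,-h)$ is an eigenfunction
on this fractafold, because $w_1-w_2$ vanishes at the corners for every test function
$(w_1,w_2)$. It vanishes on $V_0$. So by part (c), $k\ge1$ and $\lam_k\in\{2,5,6\}$ is
an eigenvalue of $L_k$. If $\lam_k=2$, then $k=1$ by Lemma~\ref{lem-exc}. If
$\lam_k=6$, then $\lam_{k+1}\in\{2,3\}$, and $\lam_{k+1}=3$ by the maximality of $k$.
In all three cases $\lam\in\Sigma_\infty$.
\end{proof}

Thus $\Sigma=\Sigma_\infty$, and part (b) holds as stated.

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(a)}]
Lemma~\ref{lem-res} settles all points outside $\Sigma_\infty$, and gives the upper
bound. So suppose $\lam_n\in\{2,3,5\}$ with $n\ge1$. Under iteration of $R$, the images
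of $2$, $5$ and $6$ are all either $6$ or nonpositive. Hence no $\lam_j$ with $j>n$
lies in $\{2,5,6\}$. So $k=n$ if $\lam_n\in\{2,5\}$, while $k=n-1$ and $\lam_k=6$ if
$\lam_n=3$. By part (c) and Lemma~\ref{lem-exc}, $\lam$ is an eigenvalue if $\lam_n=5$,
or if $\lam_n=3$ and $n\ge2$. This covers $\Sigma_\infty'$, and leaves only the points
with $\lam_1\in\{2,3\}$.

At such a point $\fR(\lam)=6$. Put $T=L_0$ if $\lam_1=3$, and $T=L_\G$ if $\lam_1=2$. It
remains to show that $\lam\in\sigma(H)$ if and only if $6\in\sigma(T)$. By part (c) and
Lemma~\ref{lem-exc}(iii), $\lam$ is an eigenvalue of $H$ if and only if $6$ is an
eigenvalue of $T$. By Lemma~\ref{lem-res}, \eqref{e-regular} and \eqref{e-S}, $\lam$ is
an accumulation point of $\sigma(H)$ if and only if $6$ is an accumulation point of
$\sigma(T)$. The spectrum of a self-adjoint operator consists of its eigenvalues and
its accumulation points, so the proof is complete.
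\end{proof}

\section{Examples}\label{sec-ex}

The set $\Sigma_2$ is not empty. Indeed the successive smaller preimages of $2$ under
$R$ tend to $0$, and the range of $\fR$ contains a neighborhood of $0$, so $\fR$ takes
the value $2$.

\begin{example}[The Tetrahedral Fractafold]
Let $\G$ be the complete graph on four vertices. Then $\sigma(L_\G)=\{0,4\}$, while
$S:\CC^6\to\CC^4$ has a kernel, so $6\in\sigma(L_0)$. Hence $\Sigma_2$ lies in
$\fR^{-1}(\sigma(L_0))$ but is disjoint from $\sigma(-\Delta)$. As a check, $L_1$ has
eigenvalues $0,1,3,4,5,6$ with multiplicities $1,3,2,3,3,6$. These add up to
$|V_1|=18$, which leaves no room for the eigenvalue $2$.

The normalization can be checked here too. At $\lam=0$, formula \eqref{e-intro} gives
$E\{0\}f=\frac16\int f\,d\mu$. So the four cells must have total mass $6$.
\end{example}

\begin{example}[The Tree Fractafold]\label{ex-tree}
Let $\G$ be the 3-regular tree. Then $\sigma(L_\G)=[3-2\sqrt2,\,3+2\sqrt2]$, and $6$ is
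an eigenvalue of $L_0$; see \cite[Section~4]{ST}. So again $\Sigma_2$ lies in
$\fR^{-1}(\sigma(L_0))$ and is disjoint from $\sigma(-\Delta)$. The eigenfunctions with
$\lam_1=5$ vanish on $V_0$ and correspond to the square summable flows on the tree. None
of them has compact support, in agreement with the discussion that closes that section
of \cite{ST}.
\end{example}

\begin{remark}
In examples one usually knows the spectral measure $E_\G$ of $L_\G$ rather than $E_0$.
By \eqref{e-S}, $L_0S^*=S^*L_\G$, so $S^*E_\G(B)S=E_0(B)S^*S=E_0(B)(6-L_0)$ for every
Borel set $B$. Thus $dE_0(t)=(6-t)^{-1}S^*\,dE_\G(t)\,S$ on $[0,6)$, and $E_0\{6\}$ is
the projection onto $\ker S$. This is the companion result \cite[Theorem~3.1]{ST}.
\end{remark}

\end{document}
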